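\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{remark}[thm]{Remark}
\newtheorem{hypothesis}[thm]{Hypothesis}
\newtheorem*{thm*}{Theorem}

\newcommand{\K}{\mathbf{K}}
\newcommand{\LS}{\operatorname{LS}}
\newcommand{\Lim}{\operatorname{Lim}}
\newcommand{\gtp}{\operatorname{gtp}}
\newcommand{\gS}{\operatorname{gS}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\rest}{\upharpoonright}
\newcommand{\seq}[1]{\langle #1 \rangle}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\DD}{\mathcal{D}}

\title[Downward categoricity without tameness]{Downward categoricity from a successor without tameness}
\author{Claude}
\date{Autonomous unpublished manuscript}

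\begin{document}

\begin{abstract}
Vasey proved that categoricity goes down from a successor in an abstract elementary class (AEC) that carries a type-full good frame on an interval of cardinals. Such a frame makes the class tame on the interval. We remove tameness, in ZFC:

\begin{thm*}
Let $\K$ be an AEC and $\LS(\K) \le \lambda < \theta$. Suppose that $\K$ is superstable with unique limit models in each cardinal of $[\lambda,\theta]$. Then categoricity in $\lambda$ and $\theta^+$ implies categoricity in every cardinal between them.
\end{thm*}

The same proof covers good frames that are not type-full. It follows that if an AEC with amalgamation and arbitrarily large models is categorical in a successor $\mu > \LS(\K)$, then its categoricity cardinals in $[\LS(\K),\mu]$ form an interval that begins below $\beth_{(2^{\LS(\K)})^+}$. This answers a question of Baldwin. Earlier answers assumed tameness or the weak generalized continuum hypothesis.
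\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation and history}

Let $\K$ be an AEC and put $H_1 := \beth_{(2^{\LS(\K)})^+}$. Shelah \cite{Sh99} showed that, under amalgamation, categoricity in a large successor cardinal descends to the second Hanf number. That bound was later reduced to $\beth_{H_1}$ (see \cite[Corollary B.6]{Vas17}). Baldwin \cite[Problem D.1.(5)]{Bal09} asked whether categoricity descends to $H_1$.

Vasey gave a positive answer for $\LS(\K)$-tame classes, those in which a Galois type is determined by its restrictions of size $\LS(\K)$. He derived it from a local theorem.

\begin{fact}[The main theorem of \cite{Vas17}]\label{vasey}
Let $\LS(\K) \le \lambda < \theta$ and let $\K$ carry a type-full good $[\lambda,\theta]$-frame. Then categoricity in $\lambda$ and $\theta^+$ implies categoricity throughout $[\lambda,\theta]$.
\end{fact}

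A frame of this kind relates forking in different cardinals, and it implies tameness on $[\lambda,\theta]$. The proof of Fact \ref{vasey} relies on this to move orthogonality from one cardinal to another. The variant in \cite[Appendix A]{Vas17} still needs tameness over saturated models.

Two lines of later work bear on the problem. The first assumes the weak generalized continuum hypothesis (WGCH): $2^\kappa < 2^{\kappa^+}$ for every infinite $\kappa$. Under WGCH, frames in successive cardinals produce tameness over saturated models \cite{Vas20}. Combining this with his work with Shelah \cite{SV24}, Vasey \cite{Vas19} listed under WGCH all categoricity spectra of AECs with amalgamation and arbitrarily large models. In particular Baldwin's question has a positive answer under WGCH.

The second line is in ZFC. A recent preprint of OpenAI \cite{OAI26a} proves that an AEC categorical in unboundedly many cardinals is categorical on a tail. Together with \cite[Theorem 9.8]{Vas17}, this removes the successor assumption for tame classes with amalgamation and arbitrarily large models. It gives no bound on where the tail starts, and it does not apply to bounded spectra. A companion preprint \cite{OAI26b} builds, under the continuum hypothesis, an AEC that is categorical on a tail but not in $H_1$.\footnote{Esp\'indola \cite{Esp23} has announced a ZFC classification of spectra, with threshold $H_1$, for all AECs with arbitrarily large models. As we understand the announcement, it conflicts with \cite{OAI26b}, and we do not treat it as established.}

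\subsection{Categoricity without a global frame}

We prove that the transfer needs neither tameness nor cardinal arithmetic. The terms are recalled in Section \ref{sec-background}.

\begin{thm}\label{main-intro}
Let $\K$ be an AEC and $\LS(\K) \le \lambda < \theta$. Assume one of the following:
\begin{enumerate}
\item[(a)] For each $\kappa \in [\lambda,\theta]$, $\K$ is $\kappa$-superstable and has unique limit models in $\kappa$.
\item[(b)] $\K$ has a good $[\lambda,\theta]$-frame, not necessarily type-full.
\end{enumerate}
If $\K$ is categorical in $\lambda$ and in $\theta^+$, then it is categorical in every cardinal of $[\lambda,\theta^+]$.
\end{thm}

Either case implies Fact \ref{vasey}. Condition (a) concerns one cardinal at a time. For example, it holds if each $\K_\kappa$ has a type-full good $\kappa$-frame, with no relation assumed between these frames. Models of size above $\theta^+$ need not exist.

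As in \cite{Vas17}, a failure of categoricity gives a minimal type $p_0$ that is omitted in a proper extension, and we want to carry this failure up to $\theta$. Without tameness, $p_0$ may have many nonalgebraic extensions to a model of larger size, and we cannot omit all of them. We omit only the \emph{hereditarily minimal} ones, which have a minimal restriction in every size. Two features make this work. The family is invariant under isomorphisms fixing the domain of $p_0$, so it can be moved around within one cardinal. Membership in it also reflects to smaller models, so its omission survives when the cardinal increases.

\subsection{Hypotheses of the main theorem}

Section 1.3 of \cite{Vas17} asks whether Fact \ref{vasey} needs a global frame, type-fullness, or categoricity in $\lambda$. Cases (a) and (b) remove the first and the second hypothesis respectively. The third is needed, even to conclude categoricity in $\lambda^+$ (Theorem \ref{example}).

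We do not remove the assumption that the top cardinal is a successor, and we prove no upward transfer.

\subsection{Application: the first Hanf number}

With amalgamation and arbitrarily large models, categoricity itself supplies condition (a). This answers Baldwin's question in ZFC.

\medskip
\noindent\textbf{Corollary \ref{ap-cor}.} Let $\K$ have amalgamation and arbitrarily large models, and be categorical in a successor $\mu > \LS(\K)$. Then the categoricity cardinals of $\K$ in $[\LS(\K),\mu]$ form an interval $[\chi,\mu]$, and $\chi < H_1$.
\medskip

In particular, no class with amalgamation behaves like the example of \cite{OAI26b}.

\subsection{Notes}

The plan of transferring orthogonality upward comes from \cite{Vas17}, which builds on \cite[III.2, III.6]{Sh09}. Reduced triples and minimal types are due to Shelah \cite{Sh99, Sh01}. The passage from a type realized in every proper extension to categoricity follows Grossberg and VanDieren \cite{GV06}. Section \ref{sec-unions} adapts a theorem of VanDieren \cite{Van16b} and the idea of its proof. We prove these tools because our hypotheses are weaker than the published ones. The new arguments are in Sections \ref{sec-local} and \ref{sec-global}.

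\part{The main theorem}

\section{Background}\label{sec-background}

Our reference for AECs is \cite{Bal09}. We write $\le$ for strong substructure and identify a model with its universe. The Galois type of $a$ over $M$ in $N$ is $\gtp(a/M;N)$, and $\gS(M)$ is the set of types of elements over $M$.

\subsection{Limit models and frames}

For $M \le N$ in $\K_\kappa$, $N$ is \emph{universal over} $M$ if every extension of $M$ in $\K_\kappa$ embeds into $N$ over $M$. A \emph{universal chain} is an increasing continuous chain $\seq{M_i : i<\delta}$ in $\K_\kappa$, with $\delta<\kappa^+$ a limit ordinal and each $M_{i+1}$ universal over $M_i$. Its union is \emph{limit over} $M_0$. Let $\Lim_\kappa$ be the class of all such unions. We say that $\K$ has \emph{unique limit models in $\kappa$} if any two models that are limit over the same $M \in \K_\kappa$ are isomorphic over $M$.

The next definition lists everything our proof uses.

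\begin{defin}\label{frame-def}
Let $\LS(\K) \le \lambda < \theta$. A \emph{limit $[\lambda,\theta]$-frame} on $\K$ specifies two things for each $\kappa \in [\lambda,\theta]$. The first is a class of nonalgebraic types over members of $\Lim_\kappa$, called \emph{basic}. The second is a relation ``$q$ does not fork over $M$'', for $M \le N$ in $\Lim_\kappa$ and $q \in \gS(N)$, which can hold only if $q$ is basic. Both are invariant under isomorphisms, and for each $\kappa$:
\begin{enumerate}
\item[(F1)] $\K_\kappa$ is nonempty and has amalgamation, joint embedding, and no maximal models. $\K$ is stable in $\kappa$ and has unique limit models in $\kappa$.
\item[(F2)] Let $M_0 \le M_1 \le M_2$ be in $\Lim_\kappa$ and $q \in \gS(M_2)$. Then $q$ does not fork over $M_0$ if and only if $q$ does not fork over $M_1$ and $q \rest M_1$ does not fork over $M_0$.
\item[(F3)] For $M \le N$ in $\Lim_\kappa$, each basic type over $M$ has exactly one extension to $N$ that does not fork over $M$.
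\item[(F4)] Let $\seq{M_i : i<\delta}$ be a universal chain in $\Lim_\kappa$ and let $q$ be a type over its union. If $q$ is basic, then it does not fork over some $M_i$. If each $q \rest M_i$ does not fork over $M_0$, then $q$ does not fork over $M_0$.
\item[(F5)] Let $M < N$ be in $\K_\kappa$ and $M \le M' \in \Lim_\kappa$. For some $b \in N \setminus M$, $\gtp(b/M;N)$ has an extension to $M'$ that is basic or algebraic.
\item[(F6)] Let $\lambda \le \rho < \kappa$, $M_0 \in \Lim_\rho$, $M_0 \le M \in \Lim_\kappa$, and $q \in \gS(M)$. Suppose that $q \rest L$ does not fork over $M_0$ for every $L \in \Lim_\rho$ with $M_0 \le L \le M$. Then $q$ is basic.
\end{enumerate}
\end{defin}

By (F5) with $M' = M$, every proper extension of a limit model realizes a basic type over it. Only (F6) mentions two cardinals, and it is trivial when all nonalgebraic types are basic.

When $\lambda$ is fixed we discard the models of size less than $\lambda$. Thus ``$\kappa$-saturated'' refers to types over submodels with size in $[\lambda,\kappa)$. The following consequences of (F1) are standard (see \cite[I.2, II.1]{Sh09}) and will be used without mention.

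\begin{fact}\label{standard}
Assume (F1) for every $\kappa \in [\lambda,\theta]$.
\begin{enumerate}
\item $\K_{[\lambda,\theta]}$ has amalgamation, and each of its members has a limit model over it. All members of $\Lim_\kappa$ are isomorphic. A model that is universal (or limit) over $M$ is universal (or limit) over each submodel of $M$ of the same size.
\item For $\kappa \in (\lambda,\theta^+]$, $\kappa$-saturation is equivalent to $\kappa$-model-homogeneity. There is exactly one saturated model of size $\kappa$ up to isomorphism. An isomorphism between smaller submodels of two such models extends to an isomorphism between them.
\item For $\kappa \in (\lambda,\theta]$, $\Lim_\kappa$ is the class of saturated models of size $\kappa$.
\end{enumerate}
\end{fact}

We also use the following form of amalgamation. If $p \in \gS(M')$ extends $\gtp(a/M;N)$, then after replacing $M'$ by a copy over $M$ we have $p = \gtp(a/M';N')$ for some $N' \ge N$.

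The class $\K$ is \emph{$\kappa$-superstable} if it satisfies (F1), except possibly for uniqueness of limit models, and each type over the union of a universal chain in $\K_\kappa$ does not $\kappa$-split over some member of the chain. For good frames on an interval we follow \cite[Definition 2.21]{Vas16}. Their axioms include amalgamation, joint embedding, no maximal models, density of basic types, and invariance, monotonicity, transitivity, extension, uniqueness, local character, and continuity of nonforking. These hold for all models with size in the interval.

\begin{fact}\label{frame-facts}\leavevmode
\begin{enumerate}
\item \cite[Fact 2.4]{Vas19} If $\K$ is $\kappa$-superstable, there is an invariant nonforking relation on $\Lim_\kappa$ that satisfies (F2), (F3), and the first assertion of (F4), with all nonalgebraic types basic.
\item \cite[II.4.2, II.4.8]{Sh09}, \cite[Theorem 9.2]{Bon14} If $\K_\kappa$ carries a good $\kappa$-frame, then $\K$ is stable in $\kappa$ and has unique limit models in $\kappa$.
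\end{enumerate}
\end{fact}

\begin{prop}\label{get-frame}
Each of the conditions (a) and (b) of Theorem \ref{main-intro} gives a limit $[\lambda,\theta]$-frame on $\K$.
\end{prop}
\begin{proof}
Assume (a) and use Fact \ref{frame-facts}(1). The types $q$ in (F6) and in the second assertion of (F4) are nonalgebraic, hence basic. So (F6) holds, and the second assertion of (F4) follows from the first and (F2). In (F5), any $b \in N \setminus M$ will do.

Assume (b) and restrict the frame to each $\Lim_\kappa$. Fact \ref{frame-facts}(2) gives (F1). Conditions (F2)--(F4) are among the axioms, and (F5) follows from density and extension. In (F6), $M$ is $\rho^+$-saturated, so each of its submodels of size $\rho$ lies in some $L \le M$ from $\Lim_\rho$. By monotonicity, $q \rest M'$ does not fork over $M_0$ whenever $M_0 \le M' \le M$ and $\|M'\| = \rho$. Continuity and induction on $\|M'\|$ remove the restriction on the size. So $q$ does not fork over $M_0$, and is basic.
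\end{proof}

\subsection{Two tools}

\begin{hypothesis}\label{hyp}
For the rest of Part 1, $\LS(\K) \le \lambda < \theta$ and a limit $[\lambda,\theta]$-frame on $\K$ is fixed. Unless stated otherwise, $\kappa \in [\lambda,\theta]$.
\end{hypothesis}

The first tool is a version of Shelah's conjugation property \cite[III.1.21]{Sh09}.

\begin{lem}\label{conj}
Let $M \in \Lim_\kappa$, let $q \in \gS(M)$ be basic, and let $A \subseteq M$. Suppose that $|A|<\kappa$, or that $M$ is limit over a model containing $A$. Let $M'$ be limit over $M$ and let $q' \in \gS(M')$ be the nonforking extension of $q$. Then there is $f : M' \cong_A M$ with $f(q') = q$.
\end{lem}
\begin{proof}
If $|A|<\kappa$, write $M$ as the union of a universal chain of length $\max(|A|^+,\aleph_0)$. Some member contains $A$. So in both cases $M$ is limit over some $M^* \supseteq A$.

By uniqueness of limit models over $M^*$, $M$ is the union of a universal chain $\seq{M_n : n<\omega}$ in $\Lim_\kappa$ with $M^* \le M_0$. By (F4) and (F2), there is $n$ such that $q$ and $q'$ do not fork over $M_n$. Both $M$ and $M'$ are limit over $M_n$, so there is $f : M' \cong_{M_n} M$. By (F3), $f(q') = q$.
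\end{proof}

\begin{lem}\label{catch}
Let $\seq{M_\alpha : \alpha<\kappa^+}$ and $\seq{N_\alpha : \alpha<\kappa^+}$ be increasing continuous in $\K_\kappa$, with $M_\alpha \le N_\alpha$. Then $M_{\delta+1} \cap N_\delta = M_\delta$ for some limit $\delta<\kappa^+$.
\end{lem}
\begin{proof}
Choose $g(\alpha)<\kappa^+$ with $N_\alpha \cap \bigcup_\beta M_\beta \subseteq M_{g(\alpha)}$. Any limit $\delta$ closed under $g$ works.
\end{proof}

\section{Unions of saturated models}\label{sec-unions}

We start with a test for saturation (compare \cite[II.4.3]{Sh09} and \cite[Theorem 4.1]{GV06}).

\begin{lem}\label{test}
Let $\DD \subseteq \K_\kappa$ be closed under isomorphisms and under unions of increasing chains of length less than $\kappa^+$. Suppose every member of $\K_\kappa$ has an extension in $\DD$. Let $W \in \K$ satisfy:
\begin{enumerate}
\item Each subset of $W$ of size at most $\kappa$ lies in some $M \le W$ from $\DD$.
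\item If $M<N$ are in $\DD$ and $M \le W$, then $W$ realizes $\gtp(b/M;N)$ for some $b \in N \setminus M$.
\end{enumerate}
Then $W$ is $\kappa^+$-saturated.
\end{lem}
\begin{proof}
Let $M_0 \le N_0$ be in $\DD$ with $M_0 \le W$. It suffices to embed $N_0$ into $W$ over $M_0$. Suppose this is impossible. We build increasing continuous sequences of models $M_\alpha \le W$ and $N_\alpha$ in $\DD$, and of embeddings $f_\alpha : M_\alpha \to N_\alpha$, for $\alpha<\kappa^+$. Let $f_0$ be the inclusion.

At stage $\alpha$, the map $f_\alpha$ is not onto, since otherwise $f_\alpha^{-1} \rest N_0$ would be the required embedding. By (2) there are $b \in N_\alpha \setminus f_\alpha[M_\alpha]$ and $b' \in W$ such that $f_\alpha$ sends $\gtp(b'/M_\alpha;W)$ to $\gtp(b/f_\alpha[M_\alpha];N_\alpha)$. Choose $M_{\alpha+1}$ containing $M_\alpha \cup \{b'\}$. The equality of types gives $N_{\alpha+1}$ and $f_{\alpha+1}$ with $f_{\alpha+1}(b') = b$.

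The chains $\seq{f_\alpha[M_\alpha]}$ and $\seq{N_\alpha}$ contradict Lemma \ref{catch}.
\end{proof}

\begin{lem}\label{coheir}
Let $\rho \in [\lambda,\theta)$. Let $L_0 \le L$ be in $\Lim_\rho$, and suppose $q \in \gS(L)$ does not fork over $L_0$. Suppose that $L_0 \le V \le W$, that $L \le W$, and that $V$ is $\rho^+$-saturated. Then some element of $V$ realizes $q$ in $W$.
\end{lem}
\begin{proof}
Suppose not. A chain of $\rho^+$ successive universal extensions of $L_0$ inside $V$ has a saturated union. So by shrinking $V$ and $W$ we may assume both have size $\rho^+$.

We build $V_n$, $L_n \le V_n$, and $q_n \in \gS(L_n)$ for $n<\omega$, with each $(V_n,L_n,q_n)$ isomorphic to $(V_0,L_0,q_0) := (V,L_0,q \rest L_0)$. At stage $n$, copy $W$, $L$, and $q$ along the isomorphism. This gives $W_n \ge V_n$ and $L_n' \in \Lim_\rho$ with $L_n \le L_n' \le W_n$, such that no element of $V_n$ realizes the nonforking extension $q_n'$ of $q_n$ to $L_n'$.

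Take $V_{n+1}$ limit over $W_n$. It is saturated, so it contains some $L_{n+1}$ that is limit over $L_n'$. Let $q_{n+1}$ be the nonforking extension of $q_n$ to $L_{n+1}$. Lemma \ref{conj} gives $(L_{n+1},q_{n+1}) \cong (L_n,q_n)$, and by saturation this extends to $V_{n+1} \cong V_n$.

The model $\bigcup_n V_n$ is in $\Lim_{\rho^+}$, so it is saturated. Hence some element of some $V_m$ realizes the nonforking extension of $q_0$ to $\bigcup_n L_n$. By (F2) and (F3) that type extends $q_m'$, a contradiction.
\end{proof}

\begin{thm}\label{union}
Let $\rho \in [\lambda,\theta)$. The union $W$ of an increasing chain $\seq{W_i : i<\delta}$ of $\rho^+$-saturated models is $\rho^+$-saturated.
\end{thm}
\begin{proof}
We may assume that $\delta$ is an infinite regular cardinal. The case $\delta>\rho$ is immediate, so let $\delta \le \rho$. We apply Lemma \ref{test} with $\DD = \K_\rho$. Let $M<N$ be in $\K_\rho$ with $M \le W$.

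By saturation, there is a universal chain $\seq{L_i : i<\delta}$ in $\Lim_\rho$ with $L_i \le W_i$ and $M \cap W_{i+1} \subseteq L_{i+1}$. Its union $L$ satisfies $M \le L \le W$. By (F5), for some $b \in N \setminus M$ the type $\gtp(b/M;N)$ has an extension $q \in \gS(L)$ that is algebraic or basic. If $q$ is algebraic, it is realized in $L$. If $q$ is basic, it does not fork over some $L_i$, and Lemma \ref{coheir} gives a realization in $W_i$.
\end{proof}

\begin{defin}
The cardinal $\kappa$ is \emph{closed} if $\Lim_\kappa$ is closed under unions of increasing chains of length less than $\kappa^+$.
\end{defin}

If $\K$ is categorical in $\lambda$, then $\Lim_\lambda = \K_\lambda$, so $\lambda$ is closed.

\begin{cor}\label{growth}
Let $\lambda \le \chi < \kappa \le \theta$.
\begin{enumerate}
\item $\kappa$ is closed.
\item Let $\seq{M_i : \chi \le i<\kappa}$ be increasing continuous, with $\|M_i\| = |i|$ and each $M_{i+1}$ universal over $M_i$. Then its union is in $\Lim_\kappa$.
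\item If $W$ is $\kappa$-saturated, each subset of $W$ of size at most $\kappa$ lies in some $M \le W$ from $\Lim_\kappa$.
\end{enumerate}
\end{cor}
\begin{proof}
Part (1) follows from Theorem \ref{union}. In (2), for each cardinal $\sigma \in [\chi,\kappa)$ the model $\bigcup_{i<\sigma^+} M_i$ is saturated of size $\sigma^+$. This suffices if $\kappa$ is a successor. If $\kappa$ is a limit, apply Theorem \ref{union} to the chain of these models. For (3), build a chain as in (2) inside $W$, adding the elements of the set one at a time.
\end{proof}

\section{Reduced triples and minimal types}

\begin{hypothesis}
In this section, $\kappa$ is closed.
\end{hypothesis}

\begin{defin}
A \emph{$\kappa$-triple} is $t = (a,M,N)$ where $M \le N$ are in $\Lim_\kappa$, $a \in N$, and $\gtp(a/M;N)$ is basic.
\begin{enumerate}
\item A $\kappa$-triple $t' = (a,M',N')$ \emph{extends} $t$ if $M \le M'$, $N \le N'$, and $\gtp(a/M';N')$ does not fork over $M$.
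\item We write $t \ll t'$ if moreover $M'$ is limit over $M$ and $N'$ is limit over $N$.
\item $t$ is \emph{reduced} if $M' \cap N = M$ for every extension $(a,M',N')$ of $t$.
\end{enumerate}
\end{defin}

Extension is transitive by (F2), and by (F3) every triple has a $\ll$-extension. A \emph{$\ll$-chain} is a sequence of triples with $t_\alpha \ll t_{\alpha+1}$ and with unions at limit stages. By (F4) and induction, the union of a $\ll$-chain of limit length less than $\kappa^+$ is a $\kappa$-triple that $\ll$-extends every member. So such chains can be continued to length $\kappa^+$.

\begin{lem}\label{reduced}\leavevmode
\begin{enumerate}
\item Every $\kappa$-triple has a reduced $\ll$-extension.
\item If $M \in \Lim_\kappa$ and $q \in \gS(M)$ is basic, there is a reduced triple $(a,M,N)$ with $\gtp(a/M;N) = q$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose (1) fails for $t_0$. Build a $\ll$-chain $t_\alpha = (a,M_\alpha,N_\alpha)$, $\alpha<\kappa^+$. At a limit $\delta$ we have $t_0 \ll t_\delta$, so $t_\delta$ is not reduced. Take an extension that witnesses this, and let $t_{\delta+1}$ be a $\ll$-extension of it. Then $M_{\delta+1} \cap N_\delta \ne M_\delta$ for every limit $\delta$, contradicting Lemma \ref{catch}.

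For (2), apply (1) to any triple over $M$ representing $q$, and move the result back to $M$ by Lemma \ref{conj}.
\end{proof}

The next lemma is immediate from (F3) if all nonalgebraic types are basic.

\begin{lem}\label{big}
Let $M \le M^*$ be in $\Lim_\kappa$. Every nonalgebraic $p \in \gS(M)$ has a nonalgebraic extension to $M^*$.
\end{lem}
\begin{proof}
Suppose not, and write $p = \gtp(c/M;N_0)$ with $N_0 \in \Lim_\kappa$. Then:
\begin{itemize}
\item[$(*)$] If $N_0 \le N'$, $M' \le N'$, and $M'$ is universal over $M$, then $c \in M'$.
\end{itemize}
Otherwise we could pull $\gtp(c/M';N')$ back along an embedding of $M^*$ into $M'$ over $M$.

We build increasing continuous chains $M_\alpha \le N_\alpha$ in $\Lim_\kappa$, for $\alpha<\kappa^+$, with $M_0 = M$ and $c \notin M_\alpha$. Unions can be taken at limits because $\kappa$ is closed. At stage $\alpha$, use (F5) to pick $b \in N_\alpha \setminus M_\alpha$ with basic type over $M_\alpha$. By Lemma \ref{reduced}(2) and amalgamation, there are $N_{\alpha+1} \ge N_\alpha$ and $M_{\alpha+1} \le N_{\alpha+1}$ such that $(b,M_\alpha,M_{\alpha+1})$ is reduced.

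To see that $c \notin M_{\alpha+1}$, let $(b,M_\alpha,N_{\alpha+1}) \ll (b,M',N')$. By $(*)$, $c \in M'$. This triple also extends the reduced one, so $M' \cap M_{\alpha+1} = M_\alpha$. Hence $c \notin M_{\alpha+1}$.

At each stage $b$ lies in $(M_{\alpha+1} \cap N_\alpha) \setminus M_\alpha$, contradicting Lemma \ref{catch}.
\end{proof}

\begin{defin}
A nonalgebraic type over $M \in \Lim_\kappa$ is \emph{minimal} if it has exactly one nonalgebraic extension to each $M' \ge M$ in $\Lim_\kappa$.
\end{defin}

Minimality refers only to limit models of the same size, and it passes to nonalgebraic extensions over such models. A minimal type is not required to be basic.

\begin{lem}\label{dense}
Every nonalgebraic type $p$ over $M \in \Lim_\kappa$ has a minimal extension over some member of $\Lim_\kappa$.
\end{lem}
\begin{proof}
Suppose not. Fix a continuous chain $\seq{M_\alpha : \alpha \le \kappa}$ with $M_0 = M$ and each $M_{\alpha+1}$ limit over $M_\alpha$. A nonalgebraic $r \in \gS(M_\alpha)$ that extends $p$ has two nonalgebraic extensions to some limit model. That model embeds into $M_{\alpha+1}$ over $M_\alpha$. So by Lemma \ref{big}, $r$ has two nonalgebraic extensions to $M_{\alpha+1}$.

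Write $p = \gtp(c/M;N_{\seq{}})$. For $\alpha \le \kappa$ and $\eta \in {}^\alpha 2$, choose $N_\eta \in \K_\kappa$ and $f_\eta : M_\alpha \to N_\eta$, increasing and continuous along branches, starting with the inclusion. Let $p_\eta \in \gS(M_\alpha)$ be the pullback of $\gtp(c/f_\eta[M_\alpha];N_\eta)$. By the first paragraph we can make $p_{\eta^\frown 0}$ and $p_{\eta^\frown 1}$ distinct and nonalgebraic. At limits, $c$ stays outside the range of $f_\eta$. This gives $2^\kappa$ types over $M_\kappa$, contradicting stability.
\end{proof}

\section{Local orthogonality}\label{sec-local}

\begin{hypothesis}\label{p-hyp}
The cardinal $\chi \in [\lambda,\theta)$ is closed, $B \in \Lim_\chi$, and $p_0 \in \gS(B)$ is minimal.
\end{hypothesis}

By Corollary \ref{growth}(1), the previous section applies to every $\kappa \in [\chi,\theta]$.

\begin{defin}
Let $\kappa \in [\chi,\theta]$ and $B \le M \in \Lim_\kappa$. A nonalgebraic $p \in \gS(M)$ is \emph{hereditarily minimal} if for every cardinal $\rho \in [\chi,\kappa]$ there is $L \le M$ in $\Lim_\rho$ such that $p \rest L$ is minimal. Let $\PP(M)$ be the set of hereditarily minimal extensions of $p_0$ to $M$. A model $N \ge M$ \emph{omits $\PP(M)$} if it realizes no member of $\PP(M)$.
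\end{defin}

\begin{remark}\label{p-props}\leavevmode
\begin{enumerate}
\item An isomorphism $M \cong_B M'$ sends $\PP(M)$ onto $\PP(M')$.
\item Every member of $\PP(M)$ is minimal. Its nonalgebraic extension to a limit $M' \ge M$ of the same size belongs to $\PP(M')$.
\item Let $p \in \PP(M)$, $\chi \le \rho<\|M\|$, and $A \subseteq M$ with $|A| \le \rho$. Then $p \rest L \in \PP(L)$ for some $L \le M$ in $\Lim_\rho$ containing $A \cup B$. Indeed, there are at most $\rho$ cardinals in $[\chi,\rho]$, so we can choose $L$ to contain a witness for each of them.
\end{enumerate}
\end{remark}

\begin{lem}\label{nonempty}
There is $M \ge B$ in $\Lim_\theta$ with $\PP(M) \ne \emptyset$.
\end{lem}
\begin{proof}
We build increasing continuous chains $M_i \le N_i$ for ordinals $\chi \le i \le \theta+1$. We require that $M_i \in \Lim_{|i|}$, that $\|N_i\| = |i|$, and that a fixed $c$ lies in $N_i \setminus M_i$. Start with $M_\chi = B$ and $\gtp(c/B;N_\chi) = p_0$.

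At a successor step, use Lemma \ref{big} to extend the type of $c$ nonalgebraically to a model that is limit over $M_i$, and then use Lemma \ref{dense}. This makes $M_{i+1}$ universal over $M_i$ and $\gtp(c/M_{i+1};N_{i+1})$ minimal. At a limit $i$, the union $M_i$ is a limit model. This holds by definition if $i$ is not a cardinal, and by Corollary \ref{growth}(2) if it is.

The models $M_{\rho+1}$ witness that the type of $c$ over $M_{\theta+1}$ is hereditarily minimal.
\end{proof}

\begin{defin}
Let $t = (a,M,N)$ be a $\kappa$-triple with $B \le M$. We call $t$ \emph{orthogonal} (to $\PP$) if the following holds. Whenever $(a,M',N')$ extends $t$ and $d \in N'$ realizes a member of $\PP(M')$, there is an extension $(a,M'',N'')$ of $(a,M',N')$ with $d \in M''$.
\end{defin}

So realizations of $\PP$ can be moved into the base without making the type of $a$ fork. Extensions of an orthogonal triple are orthogonal. If $(a,M,N)$ is orthogonal and reduced, then $N$ omits $\PP(M)$. The next lemma is a converse.

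\begin{lem}\label{key}
Let $t = (a,M,N)$ be a $\kappa$-triple with $B \le M$. Suppose that $\kappa>\chi$ or that $M$ is limit over $B$. If $N$ omits $\PP(M)$, then $t$ is orthogonal.
\end{lem}
\begin{proof}
Let $(a,M',N')$ extend $t$, and let $d \in N'$ realize a member of $\PP(M')$. Pass to a $\ll$-extension. If $d$ is in the new base, we are done. If not, Remark \ref{p-props}(2) applies. So we may assume that $M'$ is limit over $M$.

By Lemma \ref{conj}, there is an isomorphism $M \cong_B M'$ sending $\gtp(a/M;N)$ to $\gtp(a/M';N')$. Copy $N$ along it, and amalgamate the copy with $N'$ over $M'$ so that the copy of $a$ is identified with $a$. After enlarging $N'$, we obtain $L \in \Lim_\kappa$ such that $M' \le L \le N'$ and $a \in L$. By Remark \ref{p-props}(1), $L$ omits $\PP(M')$. In particular $d \notin L$.

Build a $\ll$-chain $(a,M_\alpha,N_\alpha)$, $\alpha<\kappa^+$, that starts with $(a,M',N')$. If some $M_\alpha$ contains $d$, we are done. Otherwise, use universality to choose $d_\alpha \in M_{\alpha+1} \setminus M_\alpha$ realizing $\gtp(d/M_\alpha;N_\alpha)$. These $\kappa^+$ elements are distinct, so $d_\alpha \notin L$ for some $\alpha$.

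Both $d$ and $d_\alpha$ lie outside $L$ and realize the same minimal type over $M'$. So they have the same type over $L$. Choose $N'' \ge N_{\alpha+1}$ in $\Lim_\kappa$ and $g : N_{\alpha+1} \to N''$ fixing $L$ pointwise, with $g(d_\alpha) = d$. Put $M'' := g[M_{\alpha+1}]$. Then $d \in M''$. Since $g$ fixes $M'$ and $a$, the type $\gtp(a/M'';N'')$ does not fork over $M'$. Thus $(a,M'',N'')$ is the required extension.
\end{proof}

\section{Global orthogonality}\label{sec-global}

We now carry an orthogonal triple from $\chi$ up to $\theta$. At each new cardinal we take the type of $a$ that the union happens to produce. We never need its small restrictions to determine it, which is why tameness plays no role.

\begin{lem}[Main lemma]\label{transfer}
Assume Hypothesis \ref{p-hyp}. If there is an orthogonal $\chi$-triple, then there is an orthogonal $\theta$-triple.
\end{lem}
\begin{proof}
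We build $t_i = (a,M_i,N_i)$ for ordinals $\chi \le i \le \theta$, with both chains of models increasing and continuous. Write $q_i := \gtp(a/M_i;N_i)$. We require:
\begin{enumerate}
\item $t_i$ is an orthogonal $|i|$-triple.
\item $t_i \ll t_{i+1}$, and $t_{i+1}$ is reduced.
\item If $\chi \le j \le i$, $L \in \Lim_{|j|}$, and $M_j \le L \le M_i$, then $q_i \rest L$ does not fork over $M_j$.
\end{enumerate}
Let $t_\chi$ be the given triple. The triples of any one size form a $\ll$-chain. So when $|j| = |i|$, condition (3) follows from (1), (2), and the frame axioms. We need only check (3) when $|j|<|i|$.

\smallskip
\emph{Successor stages.} Choose $t_{i+1}$ by Lemma \ref{reduced}(1). It extends $t_i$, so it is orthogonal. If $|j|<|i|$, Lemma \ref{conj} gives $f : M_{i+1} \cong_{M_j} M_i$ with $f(q_{i+1}) = q_i$. By invariance, (3) passes from $i$ to $i+1$.

\smallskip
\emph{Condition (3) at a limit $i$.} Take unions. Let $\rho := |j|<|i|$ and let $L$ be as in (3). If $L \le M_k$ for some $k<i$, use the induction hypothesis. Otherwise $\cf(i) \le \rho$, and so $i>\rho^+$. Choose an increasing continuous sequence $\seq{k_\alpha : \alpha<\cf(i)}$ cofinal in $i$, with $k_0 = \rho^+$.

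Each $M_{k_\alpha}$ is a limit model of size greater than $\rho$, so it is $\rho^+$-saturated. Hence there is a universal chain $\seq{L_\alpha : \alpha<\cf(i)}$ in $\Lim_\rho$ with
\[
L_0 = M_j, \qquad L_\alpha \le M_{k_\alpha}, \qquad L \cap M_{k_{\alpha+1}} \subseteq L_{\alpha+1}.
\]
By the induction hypothesis, each $q_i \rest L_\alpha$ does not fork over $M_j$. By (F4) the same holds for $q_i \rest \bigcup_\alpha L_\alpha$. This union contains $L$, so (F2) gives (3).

\smallskip
\emph{Condition (1) at a limit $i$.} If $i$ is not a cardinal, then $t_i$ is the union of a $\ll$-chain of orthogonal $|i|$-triples, and (1) follows.

Suppose that $i = \kappa$ is a cardinal. By Corollary \ref{growth}(2), $M_\kappa$ and $N_\kappa$ are in $\Lim_\kappa$. By (3) with $j = \chi$ and (F6), $q_\kappa$ is basic. So $t_\kappa$ is a $\kappa$-triple. By Lemma \ref{key}, it remains to show that $N_\kappa$ omits $\PP(M_\kappa)$.

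Suppose $d \in N_\kappa$ realizes a member of $\PP(M_\kappa)$. Then $d \in N_j \setminus M_j$ for some successor ordinal $j<\kappa$. Put $\rho := |j|$. By Remark \ref{p-props}(3), there is $L \in \Lim_\rho$ with $M_j \le L \le M_\kappa$ and $\gtp(d/L;N_\kappa) \in \PP(L)$. Choose $N' \le N_\kappa$ in $\Lim_\rho$ containing $L \cup N_j$. By (3), $(a,L,N')$ extends $t_j$. Since $t_j$ is orthogonal, some further extension has $d$ in its base. This is impossible, because $t_j$ is reduced.
\end{proof}

\begin{lem}\label{nonsat}
Assume Hypothesis \ref{p-hyp}. If there is an orthogonal $\theta$-triple, then some $\theta$-saturated model of size $\theta^+$ is not saturated.
\end{lem}
\begin{proof}
Take a reduced extension $(a,M,N)$ of the triple. Then $M<N$ are in $\Lim_\theta$ and $N$ omits $\PP(M)$. Since $\|B\|<\theta$, every $M' \ge B$ in $\Lim_\theta$ is isomorphic to $M$ over $B$. So every such $M'$ has a proper extension in $\Lim_\theta$ that omits $\PP(M')$.

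By Lemma \ref{nonempty}, fix $W_0 \in \Lim_\theta$ and $p \in \PP(W_0)$. As $\theta$ is closed, there is a strictly increasing continuous chain $\seq{W_\alpha : \alpha<\theta^+}$ in $\Lim_\theta$ in which $W_{\alpha+1}$ omits $\PP(W_\alpha)$. Its union $W$ is $\theta$-saturated and has size $\theta^+$.

A realization of $p$ in $W$ would lie in $W_{\alpha+1} \setminus W_\alpha$ for some $\alpha$. By Remark \ref{p-props}(2), its type over $W_\alpha$ would belong to $\PP(W_\alpha)$. So $W$ omits $p$.
\end{proof}

From here on, only Hypothesis \ref{hyp} is in force.

\begin{lem}\label{step}
Suppose every $\theta$-saturated model of size $\theta^+$ is saturated. Let $\chi \in [\lambda,\theta)$ be closed, and let $W \in \K$ have size greater than $\chi$. Suppose each subset of $W$ of size at most $\chi$ lies in some $M \le W$ from $\Lim_\chi$. Then $W$ is $\chi^+$-saturated.
\end{lem}
\begin{proof}
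By Lemma \ref{dense}, there are $B$ and $p_0$ as in Hypothesis \ref{p-hyp}. Let $M$ be limit over $B$ and let $p$ be the nonalgebraic extension of $p_0$ to $M$. Then $\PP(M) = \{p\}$.

We claim that every $N>M$ in $\Lim_\chi$ realizes $p$. If $N$ omits $p$, pick $a \in N$ with basic type over $M$. By Lemma \ref{key}, $(a,M,N)$ is orthogonal. Lemmas \ref{transfer} and \ref{nonsat} then contradict the assumption on $\theta^+$.

All members of $\Lim_\chi$ are isomorphic. So over each of them there is a nonalgebraic type that is realized in all of its proper extensions in $\Lim_\chi$. If the member is a submodel of $W$, then it has such an extension inside $W$, and so $W$ realizes that type. Now apply Lemma \ref{test} with $\DD = \Lim_\chi$.
\end{proof}

\begin{thm}\label{main}
Let $\LS(\K) \le \lambda<\theta$ and let $\K$ have a limit $[\lambda,\theta]$-frame. Suppose that every $\theta$-saturated model of size $\theta^+$ is saturated, as is the case if $\K$ is categorical in $\theta^+$. Then:
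\begin{enumerate}
\item Every $\lambda^+$-saturated model of size at most $\theta^+$ is saturated.
\item If $\K$ is categorical in some $\chi \in [\lambda,\theta^+]$, then it is categorical in every cardinal of $[\chi,\theta^+]$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Let $W$ be such a model. We show by induction on $\kappa \in (\lambda,\|W\|]$ that $W$ is $\kappa$-saturated. Limit cardinals are immediate. Suppose that $W$ is $\kappa$-saturated and $\kappa<\|W\|$. If $\kappa = \theta$, use the assumption. If $\kappa<\theta$, parts (1) and (3) of Corollary \ref{growth} let us apply Lemma \ref{step}.

(2) We first check that every model $W$ of size greater than $\chi$ is $\lambda^+$-saturated. If $\chi>\lambda$, this holds because all submodels of $W$ of size $\chi$ are saturated. If $\chi = \lambda$, then $\Lim_\lambda = \K_\lambda$ and Lemma \ref{step} applies. By (1), all models with size in $(\chi,\theta^+]$ are saturated. Fact \ref{standard}(2) gives categoricity.
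\end{proof}

\begin{proof}[Proof of Theorem \ref{main-intro}]
Combine Proposition \ref{get-frame} with Theorem \ref{main}(2).
\end{proof}

\part{Applications}

\section{Categoricity at a successor with amalgamation}

We need three known results. None of them assumes tameness.

\begin{fact}\label{ap-facts}
Let $\K$ have amalgamation and arbitrarily large models.
\begin{enumerate}
\item (See \cite[Fact 7.10]{Vas17}.) Suppose $\K$ is categorical in $\chi \ge \LS(\K)$. Then there are $\chi_0<H_1$ and an AEC $\K^* \subseteq \K$ with the same ordering and the same L\"owenheim--Skolem number, such that $\K^*$ has amalgamation, joint embedding, and no maximal models, and contains all models of $\K$ of size at least $\min(\chi,\chi_0)$.
\item Suppose $\K$ has joint embedding and no maximal models, and is categorical in a successor $\mu>\LS(\K)$. Then for each $\kappa \in [\LS(\K),\mu)$, $\K$ is $\kappa$-superstable and has unique limit models in $\kappa$. Superstability comes from \cite{ShVi99}, and uniqueness from \cite{Van16a, VV17}; see \cite[Facts 7.3, 7.8]{Vas17} and \cite[Fact 2.7]{Vas19}.
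\item (Morley's omitting types theorem; see \cite[Fact 9.2]{Vas17}.) Suppose all models of some size $\mu>\LS(\K)$ are $\LS(\K)^+$-saturated. Then for some $\chi_1<H_1$, all models of size at least $\chi_1$ are $\LS(\K)^+$-saturated.
\end{enumerate}
\end{fact}

\begin{cor}\label{ap-cor}
Let $\K$ have amalgamation and arbitrarily large models, and be categorical in a successor $\mu>\LS(\K)$. Then the categoricity cardinals of $\K$ in $[\LS(\K),\mu]$ form an interval $[\chi,\mu]$, and $\chi<H_1$.
\end{cor}
\begin{proof}
Put $\lambda := \LS(\K)$ and write $\mu = \theta^+$. The case $\theta = \lambda$ is trivial, so assume $\lambda<\theta$. Let $\chi \ge \lambda$ be least such that $\K$ is categorical in $\chi$. Take $\K^*$ and $\chi_0$ from Fact \ref{ap-facts}(1). By Fact \ref{ap-facts}(2) and Proposition \ref{get-frame}, $\K^*$ has a limit $[\lambda,\theta]$-frame. By Theorem \ref{main}(2), $\K^*$ is categorical throughout $[\chi,\mu]$, and so is $\K$.

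Suppose that $\chi \ge H_1$. The model of size $\mu$ is saturated, so Fact \ref{ap-facts}(3) gives $\chi_1<H_1$ for $\K^*$. Let $\kappa := \max(\chi_0,\chi_1,\lambda^+)$, which is less than $\chi$. Every model of $\K$ of size $\kappa$ lies in $\K^*$ and is $\lambda^+$-saturated. By Theorem \ref{main}(1) it is saturated. So $\K$ is categorical in $\kappa$, contradicting the choice of $\chi$.
\end{proof}

If $\mu \ge H_1$, arbitrarily large models exist automatically. Thus amalgamation and categoricity in a successor $\mu \ge H_1$ imply categoricity throughout $[H_1,\mu]$, as Baldwin asked.

\begin{cor}\label{tail-cor}
Let $\K$ have amalgamation and be categorical in unboundedly many successor cardinals. Then its categoricity cardinals from $\LS(\K)$ on form an end segment $[\chi,\infty)$ with $\chi<H_1$.
\end{cor}
\begin{proof}
Apply Corollary \ref{ap-cor} to each of these successors.
\end{proof}

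\begin{remark}
If one grants the theorem of the preprint \cite{OAI26a}, the word ``successor'' can be deleted from Corollary \ref{tail-cor}. No proof in this paper depends on that preprint.
\end{remark}

\section{Categoricity in the bottom cardinal}

Finally we show that categoricity in $\lambda$ cannot be dropped from Fact \ref{vasey} or Theorem \ref{main-intro}, even if the conclusion is restricted to cardinals above $\lambda$.

\begin{thm}\label{example}
For each $\alpha$ with $1 \le \alpha<\omega_1$, there is an AEC $\K$ with $\LS(\K) = \aleph_0$ that has a type-full good $[\aleph_0,\infty)$-frame and is categorical exactly in the cardinals greater than $\beth_\alpha$.
\end{thm}
\begin{proof}
Some sentence of $\mathbb{L}_{\omega_1,\omega}$ has a model of size $\beth_\alpha$ and no larger one \cite{Mor65}. Name the formulas of a countable fragment containing it by relation symbols of positive arity. The infinite models then form an AEC $\K_0$ in a countable relational vocabulary, ordered by substructure, with $\LS(\K_0) = \aleph_0$. The complement of each relation is named, and a unary symbol $U$ names the universe.

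Let $T$ be the following many-sorted first-order theory. The sort $V$ is an infinite vector space over the two-element field. For each $n$-ary symbol $R$ of $\K_0$ there is a sort $S_R$, a surjection $\pi_R : S_R \to V^n$, and a free action of $V$ on $S_R$ whose orbits are the fibers of $\pi_R$. We include a symbol for the difference of two points in a fiber. A model of $T$ is determined by $V$, so $T$ is categorical in all infinite cardinals. An isomorphism between substructures can be extended by adding a new vector, or by adding a point in a fiber not yet represented. Hence $T$ eliminates quantifiers and is $\omega$-stable.

A \emph{code} for $G \in \K_0$ is a substructure of a model of $T$ in which $V$ has basis $G$ and the range of each $\pi_R$ is $R^G$. Let $\K$ consist of the models of $T$ and the isomorphic copies of codes, ordered by substructure. (We regard the sorts as unary predicates and the operations as their graphs.)

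A code determines $G$, whose universe is the range of $\pi_U$. Since complements are named, an inclusion of codes induces an inclusion in $\K_0$. No code contains a model of $T$, because $0$ belongs to no basis. So a chain in $\K$ either consists of codes, and has a code as its union, or is eventually a chain of models of $T$. The L\"owenheim--Skolem axiom is inherited from $\K_0$ and $T$. Thus $\K$ is an AEC with $\LS(\K) = \aleph_0$. It is categorical in $\kappa$ exactly when there is no code of size $\kappa$, that is, when $\kappa>\beth_\alpha$.

Every $M \in \K$ lies in a model of $T$. By quantifier elimination, $\K$ has amalgamation, joint embedding, and no maximal models, and its Galois types are the first-order types. The type of a tuple of vectors over $M$ is given by its linear dependencies over $V^M$, and is stationary. A point $s \in S_R \setminus M$ is generic over $M\pi_R(s)$ in its fiber, which is strongly minimal. So each element outside $M$ has a stationary type over $M$ of positive rank.

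It follows that forking in the superstable theory $T$ gives a type-full good frame on $\K$. For symmetry, take the witnessing model to be a model of $T$.
\end{proof}

\section{Summary}

Table \ref{table} compares the transfers for an AEC with amalgamation that is categorical in some $\mu \ge H_1$. We leave open whether the conclusion of the second row holds in ZFC.

\begin{table}[h]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
Further assumptions & Categorical in & Reference \\ \hline
$\mu$ successor, $\LS(\K)$-tame & $[H_1,\infty)$ & \cite{Vas17} \\ \hline
WGCH & $[H_1,\infty)$ & \cite{Vas19} \\ \hline
Unbounded spectrum & some tail & \cite{OAI26a} \\ \hline
$\mu \ge \beth_{H_1}$ successor & $[\beth_{H_1},\mu]$ & \cite{Sh99, Vas17} \\ \hline
$\mu$ successor & $[H_1,\mu]$ & Corollary \ref{ap-cor} \\ \hline
\end{tabular}
\medskip
\caption{Categoricity transfers under amalgamation.}\label{table}
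\end{table}

\begin{thebibliography}{OAI26b}

\bibitem[Bal09]{Bal09} J.~T. Baldwin, \emph{Categoricity}, University Lecture Series 50, American Mathematical Society, 2009.

\bibitem[Bon14]{Bon14} W.~Boney, \emph{Tameness and extending frames}, J. Math. Log. 14 (2014).

\bibitem[Esp23]{Esp23} C.~Esp\'indola, \emph{A complete classification of categoricity spectra of accessible categories with directed colimits}, preprint, 2023.

\bibitem[GV06]{GV06} R.~Grossberg and M.~VanDieren, \emph{Shelah's categoricity conjecture from a successor for tame abstract elementary classes}, J. Symb. Log. 71 (2006).

\bibitem[Mor65]{Mor65} M.~Morley, \emph{Omitting classes of elements}, in The Theory of Models, North-Holland, 1965.

\bibitem[OAI26a]{OAI26a} OpenAI, \emph{Eventual categoricity for abstract elementary classes}, preprint, September 2026, github.com/openai/math.

\bibitem[OAI26b]{OAI26b} OpenAI, \emph{A CH obstruction to a prescribed categoricity threshold}, preprint, September 2026, github.com/openai/math.

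\bibitem[Sh99]{Sh99} S.~Shelah, \emph{Categoricity for abstract classes with amalgamation}, Ann. Pure Appl. Logic 98 (1999).

\bibitem[Sh01]{Sh01} S.~Shelah, \emph{Categoricity of an abstract elementary class in two successive cardinals}, Israel J. Math. 126 (2001).

\bibitem[Sh09]{Sh09} S.~Shelah, \emph{Classification Theory for Abstract Elementary Classes}, College Publications, 2009.

\bibitem[SV24]{SV24} S.~Shelah and S.~Vasey, \emph{Categoricity and multidimensional diagrams}, J. Eur. Math. Soc. 26 (2024).

\bibitem[ShVi99]{ShVi99} S.~Shelah and A.~Villaveces, \emph{Toward categoricity for classes with no maximal models}, Ann. Pure Appl. Logic 97 (1999).

\bibitem[Van16a]{Van16a} M.~VanDieren, \emph{Superstability and symmetry}, Ann. Pure Appl. Logic 167 (2016).

\bibitem[Van16b]{Van16b} M.~VanDieren, \emph{Symmetry and the union of saturated models in superstable abstract elementary classes}, Ann. Pure Appl. Logic 167 (2016).

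\bibitem[VV17]{VV17} M.~VanDieren and S.~Vasey, \emph{Symmetry in abstract elementary classes with amalgamation}, Arch. Math. Logic 56 (2017).

\bibitem[Vas16]{Vas16} S.~Vasey, \emph{Forking and superstability in tame AECs}, J. Symb. Log. 81 (2016).

\bibitem[Vas17]{Vas17} S.~Vasey, \emph{Downward categoricity from a successor inside a good frame}, Ann. Pure Appl. Logic 168 (2017); arXiv:1510.03780.

\bibitem[Vas19]{Vas19} S.~Vasey, \emph{The categoricity spectrum of large abstract elementary classes}, Selecta Math. 25 (2019); arXiv:1805.04068.

\bibitem[Vas20]{Vas20} S.~Vasey, \emph{Tameness from two successive good frames}, Israel J. Math. 235 (2020); arXiv:1707.09008.

\end{thebibliography}

\end{document}
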